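\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}\newcommand{\by}{\bm{y}}\newcommand{\bn}{\bm{n}}
\newcommand{\bl}{\bm{\ell}}\newcommand{\be}{\bm{e}}\newcommand{\bg}{\bm{g}}
\newcommand{\bo}{\bm{\omega}}\newcommand{\bN}{\bm{N}}\newcommand{\bV}{\bm{V}}
\newcommand{\bZ}{\bm{Z}}\newcommand{\bW}{\bm{W}}\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bs}{\bm{\sigma}}\newcommand{\bt}{\bm{\tau}}
\newcommand{\sg}{\widehat{\nabla}}
\newcommand{\X}{\mathcal{X}}\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\curl}{curl}

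\title{On the determination of a magma chamber from one component of the ground displacement: the role of topography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a uniformly pressurized cavity of unknown shape in a homogeneous isotropic elastic crust, and we ask whether it is determined by one scalar component of the ground displacement, such as the uplift or a radar line-of-sight displacement. We prove that any one component, measured on three planar facets with independent normals, determines the cavity with a log-log stability estimate. This covers every non-flat polyhedral relief of bounded extent. Under flat ground the conclusion is false: a deep spherical chamber produces exactly the same uplift as a continuum of convex chambers with the same pressure at different depths. Thus, among polyhedral reliefs, the flat one is the only one for which the uplift fails to determine the chamber.
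\end{abstract}

{\sf Keywords.} Lam\'e system; pressurized cavity; incomplete Cauchy data; topography; uniqueness; stability estimates; non-uniqueness.

{\sf 2020 AMS subject classifications.} 35R30 (35B60, 35J57, 74B05, 86A22)

\section{Introduction}
In this paper we ask how much of the deformation of a volcano must be observed in order to identify its magma chamber. The crust is a homogeneous isotropic elastic body occupying
\[
\Omega=\{\bx=(\bx',x_3)\in\R^3:\ x_3<h(\bx')\},
\]
where the \emph{relief} $h$ is a known Lipschitz function with compact support. The chamber is a cavity $C$ whose wall carries a known constant pressure $p>0$. With $\bs(\bu)=\lambda(\dv\bu)\mathbf I+2\mu\sg\bu$, the displacement is the decaying solution of
\begin{equation}\label{pb}
\begin{cases}
\dv\bs(\bu)=\bm0&\text{in }\Omega\setminus\overline C,\\
\bs(\bu)\bn=-p\bn&\text{on }\partial C,\\
\bs(\bu)\bn=\bm0&\text{on }\partial\Omega .
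\end{cases}
\end{equation}
For $h=0$, Aspri, Beretta and Rosset \cite{ABR} proved that the three components of $\bu$ on a piece of the ground determine $C$, with a log-log modulus of continuity. (Their $p$ has the opposite sign, which is immaterial.) Their theorem, like those for traction-free cavities \cite{MR,MRV}, starts from complete Cauchy data.

Levelling, however, records only $u_3$, and a radar interferogram records only $\bl\cdot\bu$, where $\bl$ is the line of sight. Whether one component is enough is an old question in volcano geodesy. Dieterich and Decker \cite{DD} found numerically in 1975 that chambers of different shapes, at suitable depths, produce nearly the same uplift; see also \cite{FSK,Segall}. Since the problem is severely ill-posed even with complete data, computations cannot tell instability from non-uniqueness. To our knowledge, neither uniqueness nor non-uniqueness has been proved.

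Our purpose is to show that the answer depends on the topography.
\begin{itemize}
\item[(a)] Let $\Sigma\subset\partial\Omega$ consist of three planar discs, however small, with linearly independent normals. For \emph{every} direction $\bl$, the function $\bl\cdot\bu$ on $\Sigma$ determines $C$ (Theorem \ref{th:uniq}). An error $\varepsilon p$ in the data gives
\[
d_{\mathcal H}(\partial C_1,\partial C_2)\le c\,(\log|\log\varepsilon|)^{-\gamma}
\]
(Theorem \ref{th:stab}), the rate obtained in \cite{ABR} from three components. Uniqueness also holds for a generic $C^1$ relief (Corollary \ref{cor:gen}).
\item[(b)] Let $h=0$. A deep ball, the classical source of Mogi \cite{Mogi}, has exactly the same uplift as a continuum of convex chambers with the same pressure. Their centres are displaced vertically by up to almost one radius (Theorem \ref{th:ball}). Continua with a common uplift also exist near every axisymmetric chamber satisfying a sign condition on the wall stress, at any depth (Theorem \ref{th:dense}). Both statements remain true for the two horizontal components in place of the uplift.
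\end{itemize}
In particular, \emph{for a piecewise affine relief, the uplift determines every chamber if and only if $h\not\equiv0$} (Corollary \ref{cor:iff}). We do not decide the case of an arbitrary curved relief, nor that of an oblique $\bl$ over flat ground.

Result (a) follows from a continuation estimate of H\"older type for incomplete Cauchy data (Theorem \ref{th:ucp}), which applies to any buried source with zero resultant force. To each facet we attach a harmonic function, built from derivatives of $\bu$, whose complete Cauchy data are known. Three such functions control every term in the expansion of $\bu$ at infinity. The use of harmonic combinations goes back to Boussinesq, Papkovich and Neuber, and underlies the reflection principles of elasticity \cite{BP}. Other continuation theorems with partial information are known in two dimensions: \cite{CLWY} treats a component vanishing in an open set, and \cite{DLW} treats time-harmonic fields with homogeneous conditions on segments. In \cite{Hu}, three components are estimated from one under a prescribed volumetric source model.

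Result (b) comes from an index count. Prescribing the uplift leads to a scalar elliptic equation for the wall. Since a uniform pressure has no resultant, this equation needs to be solved only up to a constant, and one parameter remains free.

Section 2 fixes the notation and Section 3 treats the direct problem. Sections 4 and 5 contain the proofs of (a) and (b). The explicit solutions that we need are collected in the Appendix.

\section{Notation and Preliminary Definitions}
We write $\sg\bu$ for the symmetric part of $\nabla\bu$, $\partial_{\bm a}=\bm a\cdot\nabla$, and $d_{\mathcal H}$ for the Hausdorff distance. The operators $\nabla'$, $\dv'$, $\Delta'$ act in the variables $\bx'$. We put $\R^3_-=\{x_3<0\}$, identify its boundary with $\R^2$, and let $S_-=\{|\bx|=1,\ x_3\le0\}$. On $\partial C$ the unit normal $\bn$ points out of $C$. Positive constants $c,\delta$ may change from line to line.

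The Lam\'e parameters satisfy $\mu>0$ and $3\lambda+2\mu>0$, so that the Poisson ratio $\nu$ lies in $(-1,\frac12)$. Set
\[
k=\frac{\lambda+\mu}{2\mu}=\frac1{2(1-2\nu)}>0,\qquad \kappa=\frac{2k}{2k+1},\qquad \theta=\dv\bu .
\]
The Lam\'e system reads
\begin{equation}\label{lame}
\Delta\bu=-2k\nabla\theta .
\end{equation}
Its solutions are analytic, and $\theta$ and $\bu+k\bx\theta$ are harmonic.

We use two known estimates. The first is the three spheres inequality \cite{AM}, \cite[Section 4]{ABR}. If $F$ is a harmonic function in a ball $B_r$, a solution of \eqref{lame} there, or the strain of such a solution, then
\begin{equation}\label{3s}
\|F\|_{L^2(B_{3\vartheta r})}\le c\,\|F\|_{L^2(B_{\vartheta r})}^{\delta}\|F\|_{L^2(B_r)}^{1-\delta},
\end{equation}
where the balls are concentric and $c,\delta,\vartheta$ depend only on $\lambda,\mu$. The second is the interior H\"older stability of the Cauchy problem \cite{ARRV}. If a harmonic function is bounded in $H^1$ of a half ball, and its Cauchy data on the flat face are $O(\varepsilon)$ in $H^1\times L^2$, then it is $O(\varepsilon^\delta)$ on a fixed interior ball.

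\subsection{Chambers and Facets}
A \emph{chamber} is a bounded domain $C$ of class $C^{2,1}$ such that $\overline C\subset\Omega$ and $\Omega\setminus\overline C$ is connected. It has \emph{constants $r_0,E_0$} if, in the ball of radius $r_0$ about each boundary point, it is the region on one side of a graph over the tangent plane with $C^{2,1}$ norm at most $E_0$. A \emph{facet} is an open planar disc contained in $\partial\Omega$.

\section{The Direct Problem}
\subsection{A Priori Information and Well-Posedness}
Let $H^1_w$ be the space of fields with $(1+|\bx|^2)^{-1/2}\bu\in L^2$ and $\nabla\bu\in L^2$. The weighted Poincar\'e and Korn inequalities of \cite[Section 3]{ABR} are obtained by combining inequalities on a bounded Lipschitz domain with inequalities outside a large half ball. The same proof applies to $\Omega\setminus\overline C$, which coincides with $\R^3_-$ outside a bounded set. By the Lax--Milgram theorem, \eqref{pb} has a unique solution in $H^1_w(\Omega\setminus\overline C)$.

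For the stability estimate we fix a compact set $K\subset\Omega$ and consider the class $\mathcal C$ of chambers contained in $K$ with constants $r_0,E_0$. In this class the $H^1_w$ norm of $\bu$ is at most $cp$. By Schauder estimates, so is its $C^2$ norm near the wall. The class is compact for $C^2$ convergence of the walls. Under such convergence the solutions converge away from $K$, as one sees by passing to the limit in the weak formulation.

\subsection{Expansion at Infinity}
For an integer $M\ge2$ put
\[
K_M=\{|\bx'|\le M,\ -M\le x_3-h(\bx')\le-1/M\},\qquad \Omega_M=\Omega\setminus K_M .
\]
Let $\mathcal S_M$ be the space of $\bu\in H^1_w(\Omega_M)$ such that
\begin{equation}\label{weak}
\int_{\Omega_M}\bs(\bu):\nabla\bv\,d\bx=0
\end{equation}
for all compactly supported Lipschitz fields $\bv$ on $\R^3$ that are constant near $K_M$. These are the fields of sources buried in $K_M$ with zero resultant. Since $\int_{\partial C}\bn=\bm0$, the solution of \eqref{pb} belongs to $\mathcal S_M$ whenever $C\subset K_M$.

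\begin{proposition}\label{pr:exp}
Fix $M$ and $\bx_0\in\R^3$. There are $L,t_0>0$ such that each $\bu\in\mathcal S_M$ with $\|\bu\|_{H^1_w}\le1$ extends as a solution of \eqref{lame} to the connected open set
\[
\Omega'=\Omega_M\cup\{|\bx|>L,\ x_3<|\bx|/L\},
\]
with bounds on compact subsets that do not depend on $\bu$. For $\bo\in S_-$ and $0<t\le t_0$ we have $\bx_0+\bo/t\in\Omega'$ and
\begin{equation}\label{exp}
\bu(\bx_0+\bo/t)=\sum_{n\ge2}t^n\bv_n(\bo),\qquad \|\bv_n\|_{C^m(S_-)}\le c_m(2t_0)^{-n}\quad(m\ge0).
\end{equation}
Here $\bv_n$ solves \eqref{lame} in $\R^3_-$ and is homogeneous of degree $-n$. The series can be differentiated termwise.
\end{proposition}
\begin{proof}
Let $\chi$ be a smooth function that vanishes on a ball containing $K_M$ and the non-flat part of the ground, and equals $1$ outside a larger ball. Then $\chi\bu$ solves the traction problem in $\R^3_-$ with smooth body and surface forces of fixed compact support and bounded size. By uniqueness in $H^1_w$,
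\[
\chi\bu(\bx)=\int\mathbf N(\bx,\by)\,d\bm F(\by),
\]
where $\bm F$ collects these forces and $\mathbf N$ is Mindlin's Neumann function. Taking $\bv$ constant on a large ball in \eqref{weak} gives $\int d\bm F=\bm0$.

The explicit formula in \cite[Appendix]{ABR} shows that $\mathbf N$ is homogeneous of degree $-1$. Its only denominators are $|\bx-\by|$, $|\bx-\widetilde\by|$ and $|\bx-\widetilde\by|-x_3-y_3$, where $\widetilde\by=(\by',-y_3)$. Hence it is analytic near $S_-\times\{\bm0\}$, which gives the extension. Moreover
\[
\mathbf N(\bx_0+\bo/t,\by)=t\,\mathbf N(\bo+t\bx_0,t\by)
\]
is holomorphic for $\bo$ in a complex neighbourhood of $S_-$ and $|t|\le2t_0$, if $t_0$ is small. Expanding in $t$ and using Cauchy's estimates gives \eqref{exp}. The term $n=1$ is $\mathbf N(\bo,\bm0)\int d\bm F=\bm0$. Each term solves \eqref{lame} because that system is invariant under dilations.
\end{proof}

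\section{The Inverse Problem: Uniqueness and Stability Estimate}
We now study the following question: \emph{does $\bl\cdot\bu$ on a part $\Sigma$ of the ground determine $C$, and how stably?} The unit vector $\bl$ is arbitrary, and we assume that
\begin{equation}\label{facets}
\Sigma\text{ is the union of facets }\Sigma_1,\Sigma_2,\Sigma_3\text{ with linearly independent unit normals }\bN_1,\bN_2,\bN_3 .
\end{equation}
Their planes meet at a point $\bx_0$. In Lemmas \ref{le:R} and \ref{le:hom} we take this point as the origin.

\subsection{Continuation from One Component}
For a solution $\bu$ of \eqref{lame} define
\[
\eta=\partial_{\bl}\theta,\qquad \bZ=\kappa\nabla(\bl\cdot\bu)+(1-\kappa)\partial_{\bl}\bu,\qquad \bV=\bZ+k\bx\eta,
\]
\begin{equation}\label{R}
R_j[\bu]=\partial_{\bN_j}(\bN_j\cdot\bV)+(k-\tfrac12)\eta,\qquad j=1,2,3.
\end{equation}
By \eqref{lame}, $\Delta\bZ=-2k\nabla\eta$ and $\dv\bZ=(1-2k)\eta$. Thus $\bV$ and $R_j[\bu]$ are harmonic, and
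\begin{equation}\label{divV}
\dv\bV=(1+k)\eta+k\,\bx\cdot\nabla\eta .
\end{equation}

\begin{lemma}\label{le:R}
If $\bu$ is traction-free on $\Sigma_j$, then
\[
R_j[\bu]=-\kappa\,\Delta_{\Sigma_j}(\bl\cdot\bu),\qquad \partial_{\bN_j}R_j[\bu]=0\qquad\text{on }\Sigma_j .
\]
\end{lemma}
\begin{proof}
Rotate the coordinates so that $\Sigma_j\subset\{x_3=0\}$, and put $s=\sigma_{33}/(2\mu)=\partial_3u_3+(k-\frac12)\theta$. Inserting $\partial_3^2(\bl\cdot\bu)=-\Delta'(\bl\cdot\bu)-2k\eta$ in \eqref{R} gives
\begin{equation}\label{R2}
R_j=-\kappa\Delta'(\bl\cdot\bu)+(1-\kappa)\partial_{\bl}s+kx_3\partial_3\partial_{\bl}\theta .
\end{equation}
On the facet $\sigma_{i3}=0$, and so $\partial_3\sigma_{33}=0$ by equilibrium. Hence $\nabla s=\bm0$ there, which proves the first identity. On the facet we also have, for $i=1,2$,
\begin{equation}\label{free}
\partial_3u_i=-\partial_iu_3,\qquad \partial_3u_3=(\tfrac12-k)\theta .
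\end{equation}
It follows that $\partial_3\theta=\partial_3^2u_3-\Delta'u_3=-2\Delta'u_3-2k\partial_3\theta$, that is, $k\partial_3\theta=-\kappa\Delta'u_3$. Furthermore $\partial_3^2s=\Delta s=2k\Delta'\theta$. By \eqref{R2},
\[
\partial_3R_j=-\kappa\Delta'(\bl\cdot\partial_3\bu)+(1-\kappa)\partial_{\bl}\partial_3s+k\partial_{\bl}\partial_3\theta\qquad\text{on }\Sigma_j .
\]
This is linear in $\bl$. For $\bl=\be_i$, $i=1,2$, it equals $\kappa\partial_i\Delta'u_3-\kappa\partial_i\Delta'u_3=0$. For $\bl=\be_3$ it equals $[\kappa(k-\frac12)+\kappa-k]\Delta'\theta=0$.
\end{proof}

\begin{lemma}\label{le:hom}
Let $\bv$ solve \eqref{lame} in $\R^3_-$, be smooth up to $S_-$, and be homogeneous of degree $-n$ with $n\ge2$. Put
\[
A=\|\bv\|_{C^1(S_-)},\qquad B=\sum_j\|R_j[\bv]\|_{C^{10}(S_-)},\qquad a=\tfrac1{50}.
\]
Then $|\bv(\bx)|\le c^n|\bx|^{-n}A^{1-a}B^a$ for $x_3\le-|\bx|/2$, with $c$ independent of $n$ and $\bv$.
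\end{lemma}
\begin{proof}
Let $\theta,\eta,\bZ,\bV$ be formed from $\bv$.

\emph{Step 1: elimination.} Write $F\approx0$ if $F=\sum_j\mathcal D_jR_j[\bv]$, where the $\mathcal D_j$ are fixed differential operators of order at most $10$ with coefficients polynomial in $(\bx,n)$. Let $\bN^1,\bN^2,\bN^3$ be the basis dual to the normals, and set
\[
D=\prod_j\partial_{\bN_j},\qquad D^*=\sum_j\partial_{\bN^j}\prod_{i\ne j}\partial_{\bN_i},\qquad Q_n=(1-k(n+1))D+(k-\tfrac12)D^* .
\]
Since $\eta$ has degree $-n-2$, equation \eqref{divV} reads
\[
\sum_j\partial_{\bN^j}(\bN_j\cdot\bV)=(1-k(n+1))\eta .
\]
Applying $D$ and using \eqref{R}, we get $Q_n\eta\approx0$. Then \eqref{R} gives $DQ_n\bV\approx0$. By the Leibniz rule $Q_n^2(\bx\eta)\approx0$, and therefore $DQ_n^2\bZ\approx0$. Next,
\[
(1-\kappa)\partial_{\bl}^2\bv=\partial_{\bl}\bZ-\kappa\nabla(\bl\cdot\bZ).
\]
So the operator $T_n=DQ_n^2\partial_{\bl}^2$, of order $11$, satisfies $T_n\bv\approx0$. As $Q_n\partial_{\bl}\theta\approx0$, we also have $T_n\theta\approx0$ and $T_n(\bx\theta)\approx0$.

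Let $H$ be $\theta$ or a component of $\bv+k\bx\theta$. It is harmonic, and both $H$ and $T_nH$ are homogeneous of degree at most $-2$. We conclude that
\begin{equation}\label{TH}
|H|\le c^nA|\bx|^{-2},\qquad |T_nH|\le c^nB|\bx|^{-2}\qquad\text{for }x_3\le-1 .
\end{equation}

\emph{Step 2: the symbol.} We claim that $Q_n(\bm\zeta)$ does not vanish identically on the cone $\{\bm\zeta\in\mathbb C^3:\bm\zeta\cdot\bm\zeta=0\}$. If $k=\frac12$, then $Q_n=\frac{1-n}2D$ and the claim is clear. Let $k\neq\frac12$ and suppose that $Q_n$ vanishes on the cone. Take $\bm\zeta=\be+i\be'$, with $\be,\be'$ an orthonormal basis of $\bN_j^\perp$. The other two normals have non-zero product with $\bm\zeta$, so $Q_n(\bm\zeta)=0$ forces $\bN^j\cdot\bm\zeta=0$. Thus $\bN^j=\bN_j$ for every $j$. Then $D^*=3D$ and $Q_n=(k(2-n)-\frac12)D$, a non-zero multiple of $D$ because $n\ge2$. This contradiction proves the claim.

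The cone is irreducible, so $T_n$ does not vanish identically on it either. In polar coordinates for $\bxi\in\R^2$ we therefore have $T_n(i\bxi,|\bxi|)=|\bxi|^{11}q_n(\varphi)$, where $q_n$ is a non-zero trigonometric polynomial of degree at most $11$. Since $q_n/n^2$ has a non-zero limit, $\inf_n\|q_n\|_\infty>0$. Split $e^{11i\varphi}q_n$ into at most $22$ factors linear in $e^{i\varphi}$. As $44a<1$, H\"older's inequality gives $\int|q_n|^{-2a}d\varphi\le c$. Hence
\begin{equation}\label{symb}
\sup_{n\ge2}\int_{\R^2}|T_n(i\bxi,|\bxi|)|^{-2a}e^{-2|\bxi|}\,d\bxi<\infty .
\end{equation}

\emph{Step 3: division.} Let $g$ be the Fourier transform of $H(\cdot,-1)$. By the Poisson formula, $H(\cdot,-2)$ has transform $e^{-|\bxi|}g$, and $T_nH(\cdot,-1)$ has transform $T_n(i\bxi,|\bxi|)g$. H\"older's inequality, \eqref{symb}, Plancherel's theorem and \eqref{TH} yield
\[
|H(\bx',-2)|\le c\int|g|e^{-|\bxi|}d\bxi\le c\,\|g\|_{L^2}^{1-a}\|T_n(i\bxi,|\bxi|)g\|_{L^2}^{a}\le c^nA^{1-a}B^a .
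\]
This bounds $\bv=(\bv+k\bx\theta)-k\bx\theta$ on the disc $\{x_3=-2,\ |\bx|\le4\}$. The assertion follows by homogeneity.
\end{proof}

\begin{theorem}[Continuation from One Component]\label{th:ucp}
Assume \eqref{facets}. For every compact set $E\subset\Omega_M$ there are $c>0$ and $\delta\in(0,1)$ such that
\[
\|\bu\|_{L^\infty(E)}\le c\,\|\bl\cdot\bu\|_{L^2(\Sigma)}^{\delta}\,\|\bu\|_{H^1_w(\Omega_M)}^{1-\delta}\qquad\text{for all }\bu\in\mathcal S_M .
\]
\end{theorem}
\begin{proof}
We may assume that $\|\bu\|_{H^1_w}=1$ and $\|\bl\cdot\bu\|_{L^2(\Sigma)}\le\varepsilon\le1$. By boundary regularity, all derivatives of $\bu$ are bounded in a half ball centred on each facet. Interpolating between $L^2$ and $H^6$, we see that $\Delta_{\Sigma_j}(\bl\cdot\bu)$ is $O(\varepsilon^{1/2})$ in $H^1$ of the flat face. We now use Lemma \ref{le:R}, the stability of the Cauchy problem and \eqref{3s}. They show that $R_j[\bu]$ and its derivatives are $O(\varepsilon^\delta)$ on each compact subset of $\Omega'$.

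Let $\bo\in S_-$ and $|\alpha|\le10$. By Proposition \ref{pr:exp},
\[
t\longmapsto(\partial^\alpha R_j[\bu])(\bx_0+\bo/t)=\sum_{n\ge2}t^{n+2+|\alpha|}\,\partial^\alpha R_j[\bv_n](\bo)
\]
is holomorphic and uniformly bounded for $|t|\le t_0$. It is $O(\varepsilon^\delta)$ on $[t_0/4,t_0/2]$. By the two-constants theorem it is $O(\varepsilon^{\delta'})$ for $|t|\le t_0/2$, with some $\delta'>0$. Cauchy's estimates give $\|R_j[\bv_n]\|_{C^{10}(S_-)}\le c^n\varepsilon^{\delta'}$.

Lemma \ref{le:hom} now yields $|\bv_n(\bx)|\le c^n|\bx|^{-n}\varepsilon^{a\delta'}$ for $x_3\le-|\bx|/2$. Summing \eqref{exp}, we obtain $|\bu|\le c\varepsilon^{a\delta'}$ on a fixed ball far below $\bx_0$. Finitely many applications of \eqref{3s} carry the estimate to $E$.
\end{proof}

\subsection{Uniqueness}
The passage from the field to the chamber follows \cite{ABR,MR}; we include it because the ground is no longer flat. Let $\bu_i$ solve \eqref{pb} with $C=C_i$, $i=1,2$. As in \cite{ABR}, put
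\[
\bw_i=\bu_i+\frac{p}{3\lambda+2\mu}\,\bx,
\]
which is traction-free on $\partial C_i$. Let $G$ be the unbounded component of $\Omega\setminus\overline{C_1\cup C_2}$, and let $D_i=\Omega\setminus(\overline{C_i}\cup\overline G)$. Note that $C_2\setminus\overline{C_1}\subset D_1$ and $C_1\setminus\overline{C_2}\subset D_2$.

The set $D_1$ is bounded, and $\partial D_1\subset\partial C_1\cup(\partial C_2\cap\partial G)$. So $D_1$ has finite perimeter, and its normal agrees almost everywhere, up to sign, with that of the corresponding wall. On $\partial C_2\cap\partial G$ we have $\bs(\bw_1)\bn=\bs(\bu_1-\bu_2)\bn$. The same holds with the indices exchanged. The Gauss--Green formula gives
\begin{equation}\label{energy}
\int_{D_i}|\sg\bw_i|^2d\bx\le cp\sup_{\partial G\cap\Omega}|\nabla(\bu_1-\bu_2)|,\qquad i=1,2,
\end{equation}
with $c$ uniform in the class $\mathcal C$.

\begin{theorem}[Uniqueness]\label{th:uniq}
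Assume \eqref{facets}, and let $C_1,C_2$ be any two chambers. If $\bl\cdot\bu_1=\bl\cdot\bu_2$ on $\Sigma$, then $C_1=C_2$.
\end{theorem}
\begin{proof}
For large $M$ we have $\bu_1-\bu_2\in\mathcal S_M$. By Theorem \ref{th:ucp} and analyticity, $\bu_1=\bu_2$ in $G$. If $D_i\ne\emptyset$, then \eqref{energy} and analyticity give $\sg\bw_i=\mathbf0$ in all of $\Omega\setminus\overline{C_i}$. This contradicts $\nabla\bu_i\in L^2$. Hence $D_1=D_2=\emptyset$, and $C_1=C_2$.
\end{proof}

\begin{corollary}\label{cor:gen}
Let $B'\subset\R^2$ be an open disc. There is a residual set of reliefs in the $C^1$ closure of $C_c^\infty(B')$ with the following property. For every $\bl$ and every non-empty open part $\Sigma$ of the ground over $B'$, the function $\bl\cdot\bu$ on $\Sigma$ determines the chamber.
\end{corollary}
\begin{proof}
For $\bu\in\mathcal S_M$, the field $\widetilde\bu(\bx)=\bu(\bx',x_3+h(\bx'))$ is defined on a domain independent of $h$. Fix integers $M,m$ and a rational disc $B''\subset B'$. Let $\mathcal F$ be the set of reliefs for which there are a unit vector $\bl$ and $\bu\in\mathcal S_M$ with
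\[
\|\widetilde\bu\|_{H^1_w}\le m,\qquad \|\widetilde\bu\|_{L^2(B_1(-3M\be_3))}=1,\qquad \bl\cdot\widetilde\bu=0\ \text{ on }B''.
\]
When the reliefs converge in $C^1$, the coefficients of the transformed identity \eqref{weak} converge uniformly. So $\mathcal F$ is closed, by weak compactness and Rellich's theorem. Reliefs having three facets with independent normals over $B''$ are dense in $C^1$, and by Theorem \ref{th:ucp} they are not in $\mathcal F$. Thus $\mathcal F$ is nowhere dense. Outside the countable union of these sets, equal data give $\bu_1=\bu_2$ on a ball in $G$. We conclude as in Theorem \ref{th:uniq}.
\end{proof}

\subsection{Stability Estimate}
\begin{theorem}[Stability Estimate]\label{th:stab}
Assume \eqref{facets} and let $C_1,C_2\in\mathcal C$. If
\[
\|\bl\cdot(\bu_1-\bu_2)\|_{L^2(\Sigma)}\le\varepsilon p,\qquad 0<\varepsilon<e^{-e},
\]
then
\[
d_{\mathcal H}(\partial C_1,\partial C_2)\le c\,(\log|\log\varepsilon|)^{-\gamma},
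\]
where $c,\gamma>0$ depend only on $\lambda,\mu,h,\Sigma,\bl,K,r_0,E_0$.
\end{theorem}
\begin{proof}
Take $p=1$ and write $d=d_{\mathcal H}(\partial C_1,\partial C_2)$. A geometric lemma of \cite{ABRV} provides $d_0=d_0(r_0,E_0)$ such that, if $d\le d_0$, then $\partial G\cap\Omega$ is Lipschitz with constants depending only on $r_0,E_0$. By compactness of $\mathcal C$ and Theorem \ref{th:uniq}, there is $\varepsilon_0$ such that $\varepsilon\le\varepsilon_0$ implies $d\le d_0$. It suffices to treat this case.

By Theorem \ref{th:ucp}, $|\bu_1-\bu_2|\le c\varepsilon^\delta$ on a fixed ball in $G$. Each point of $\partial G\cap\Omega$ is the vertex of a cone of fixed size in $G$. The point of its axis at distance $s$ from the vertex is reached from the fixed ball by at most $c(1+|\log s|)$ applications of \eqref{3s}. Interior estimates and the $C^2$ bound then give, at the vertex,
\[
|\nabla(\bu_1-\bu_2)|\le c\big(s+s^{-5/2}\varepsilon^{\delta s^{b}}\big)
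\]
for some $b>0$. We choose $s=|\log\varepsilon|^{-1/(2b)}$ and deduce from \eqref{energy} that
\[
\int_{D_i}|\sg\bw_i|^2d\bx\le c\,|\log\varepsilon|^{-1/(2b)},\qquad i=1,2.
\]

Some point of one wall is at distance $d$ from the other wall. By regularity, one of the sets $C_2\setminus\overline{C_1}$, $C_1\setminus\overline{C_2}$, and hence one of the $D_i$, contains a ball of radius $d/c$. Since $\|\nabla\bu_i\|_{L^2}\le c$, there is a fixed large ball far below $K$ on which $\int|\sg\bw_i|^2\ge1$. The two balls are linked in $\Omega\setminus\overline{C_i}$ by at most $c(1+|\log d|)$ applications of \eqref{3s} to $\sg\bw_i$. Therefore
\[
1\le c\,|\log\varepsilon|^{-\delta d^{\,b'}}
\]
for some $b'>0$. This is the assertion with $\gamma=1/b'$.
\end{proof}

\section{The Inverse Problem under Flat Ground: Non-uniqueness}
In this section $h=0$, and $j\ge3$ is a fixed, arbitrarily large integer. We call a chamber \emph{axisymmetric} if it is a solid of revolution about the $x_3$-axis whose wall is diffeomorphic to a sphere. By uniqueness, its displacement has the form $u_r\be_r+u_3\be_3$, with $u_r,u_3$ independent of the angle. We treat together the \emph{vertical case}, with data $u_3|_{\R^2}$, and the \emph{horizontal case}, with data $(u_1,u_2)|_{\R^2}$.

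\subsection{Reduction to a Scalar Equation}
Let $C$ be axisymmetric and put
\[
\bW=(2k+1)\theta\be_3+\nabla u_3-\partial_3\bu .
\]
From \eqref{lame} and $\partial_1u_2=\partial_2u_1$ we get $\dv\bW=0$ and $\curl\bW=\bm0$. The set $\R^3_-\setminus\overline C$ is simply connected, and $\bW=O(|\bx|^{-3})$ by Proposition \ref{pr:exp}. So $\bW=\nabla\psi$, where $\psi$ is harmonic and vanishes at infinity. Define
\begin{equation}\label{Phi}
\Phi_C=u_3+kx_3\theta-\beta\psi,
\end{equation}
with $\beta=(1-\kappa)/2$ in the vertical case and $\beta=1/2$ in the horizontal case.

On $\R^2$, equations \eqref{free} give $\nabla'\psi=2\nabla'u_3$, hence $\psi=2u_3$. They also give $\partial_3(u_3+kx_3\theta)=\theta/2$, while $\partial_3\psi=(2k+1)\theta$. Therefore, on $\R^2$,
\begin{equation}\label{data}
\begin{aligned}
&\Phi_C=\kappa u_3,&&\partial_3\Phi_C=0&&\text{(vertical case)},\\
&\Phi_C=0,&&\partial_3\Phi_C=-\kappa\,r^{-1}\partial_r(ru_r)&&\text{(horizontal case)}.
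\end{aligned}
\end{equation}
In either case, chambers with the same $\Phi_C$ near the ground have the same data.

Let $\mathcal P(C)$ be the space of axisymmetric harmonic functions $H$ in $\R^3_-\setminus\overline C$, of class $C^1$ up to the boundary, such that:
\begin{itemize}
\item $H=O(|\bx|^{-1})$ and $\nabla H=O(|\bx|^{-2})$;
\item on $\R^2$, $\partial_3H=0$ in the vertical case and $H=0$ in the horizontal case;
\item $\int_{\partial C}\partial_{\bn}H=0$.
\end{itemize}

\begin{lemma}\label{le:flux}
We have $\Phi_C\in\mathcal P(C)$. If $H\in\mathcal P(C)$ and $\Phi_C-H$ is constant on $\partial C$, then $\Phi_C=H$.
\end{lemma}
\begin{proof}
For the first claim only the flux remains to be checked. We use $\curl(\be_3\times\bu)=\theta\be_3-\partial_3\bu$ and $\curl\curl\bu=(2k+1)\nabla\theta$ to obtain
\[
\bW=\mu^{-1}\bs(\bu)\be_3+2\curl(\be_3\times\bu),
\]
\[
\nabla(u_3+kx_3\theta)=\big(1-\tfrac\kappa2\big)\bW+\curl\big(\tfrac\kappa2x_3\curl\bu-\be_3\times\bu\big).
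\]
A curl has no flux through a closed surface, and the flux of $\bs(\bu)\be_3$ is $-p\int_{\partial C}n_3=0$. For the second claim, Green's formula expresses $\int|\nabla(\Phi_C-H)|^2$ as a constant times the flux of $\Phi_C-H$, which is zero.
\end{proof}

\subsection{Perturbation of the Wall}\label{ss:pert}
Let $C$ be axisymmetric with $C^\infty$ wall $\Gamma$. Put $m=j+2$, and let $\X$ and $\Y$ consist of the axisymmetric functions in $H^{m-1/2}(\Gamma)$ and $H^{m-3/2}(\Gamma)$, respectively. For small $f\in\X\subset C^j(\Gamma)$, let $C_f$ be the chamber with wall $\{\bx+f(\bx)\bn(\bx)\}$. Extend $f\bn$, linearly and boundedly in $f$, to an axisymmetric $H^m$ field $\bm E_f$ supported in a thin collar $\mathcal N$ of $\Gamma$. Put $\Xi_f=\mathrm{id}+\bm E_f$.

Let $S(\mathbf F,\bg)\in H^1_w(\R^3_-\setminus\overline C)$ be the solution $\bv$ of
\[
\int\bs(\bv):\nabla\bm\phi=\int\mathbf F:\nabla\bm\phi+\int_\Gamma\bg\cdot\bm\phi\qquad\text{for all }\bm\phi\in H^1_w .
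\]
For $\mathbf F\in H^{m-1}$ supported in $\mathcal N$ and $\bg\in H^{m-3/2}(\Gamma)$, elliptic regularity bounds $\bv$ in $H^m(\mathcal N\setminus\overline C)$. If $\bu_f$ is the displacement of $C_f$, a change of variables shows that $\widetilde\bu_f=\bu_f\circ\Xi_f$ satisfies
\begin{equation}\label{fix}
\widetilde\bu_f=S\big(\mathbb M_f\nabla\widetilde\bu_f,\ p\,(\operatorname{cof}\nabla\Xi_f)\bn\big).
\end{equation}
Here $\mathbb M_f$ is a rational function of $\nabla\bm E_f$ that vanishes where $\nabla\bm E_f$ does. Since $H^{m-1}$ is an algebra, a Neumann series shows that $\widetilde\bu_f$ is analytic in $f$ near $0$. The gradient of $\psi_f\circ\Xi_f$ is a rational function of $\nabla\widetilde\bu_f$ and $\nabla\Xi_f$. Hence
\[
\Psi(f)=(\Phi_{C_f}\circ\Xi_f)|_\Gamma\in\Y/\R
\]
is analytic too. The quotient is taken by the constant functions.

The tensor $\bt=\bs(\bu)+p\mathbf I$ satisfies $\bt\bn=\bm0$ on $\Gamma$. Differentiate the identity $\int_{\R^3_-\setminus C_f}(\bs(\bu_f)+p\mathbf I):\nabla\bm\phi=0$, where $\bm\phi\in C_c^\infty(\R^3_-)$. We find that the shape derivative $\dot\bu$ in the direction $f$ is the solution of \eqref{lame} that is traction-free on $\R^2$ and satisfies
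\begin{equation}\label{shape}
\bs(\dot\bu)\bn=\dv_\Gamma(f\bt)\qquad\text{on }\Gamma .
\end{equation}
Thus
\[
D\Psi(0)f=\mathcal Lf+f\partial_{\bn}\Phi_C,\qquad \mathcal Lf=(\dot u_3+kx_3\dot\theta-\beta\dot\psi)|_\Gamma .
\]
Let $\bm t$ be the unit tangent to the meridians of $\Gamma$. The \emph{effective meridional stress} $\tau=\bm t\cdot\bt\bm t$ extends smoothly to the two poles.

\begin{lemma}\label{le:index}
If $\tau$ vanishes nowhere on $\Gamma$, then $\mathcal L:\X\to\Y/\R$ is a Fredholm operator of index one.
\end{lemma}
\begin{proof}
The traction problem is an elliptic boundary problem. So the map sending a traction $\bg$ on $\Gamma$ to the trace of $\theta$ is a pseudodifferential operator of order zero, whose principal symbol is that of the tangent half-space problem \cite{Grubb}. For a traction $\bg e^{i\bxi\cdot\bx}$ on a plane, the plane-strain solution gives the symbol
\[
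(\lambda+\mu)^{-1}\big(\bg\cdot\bn-i\,\bg\cdot\bxi/|\bxi|\big).
\]
For axisymmetric $f$ we have $\bt\nabla_\Gamma f=\tau\nabla_\Gamma f$. Hence $\dv_\Gamma(f\bt)-\nabla_\Gamma(\tau f)$ is of order zero in $f$. The traces of $\dot u_3$ and $\dot\psi$ are bounded in $\X$ (the latter modulo constants), and $\X$ embeds compactly in $\Y$. Up to a compact operator, therefore,
\[
\mathcal Lf=\frac{x_3}{2\mu}(1-\Delta_\Gamma)^{1/2}(\tau f).
\]
The right-hand side is an isomorphism $\X\to\Y$, and the projection $\Y\to\Y/\R$ has index one.
\end{proof}

\subsection{Continua of Chambers with the Same Data}
\begin{theorem}[Non-uniqueness]\label{th:dense}
Let $C$ be a smooth axisymmetric chamber whose effective meridional stress vanishes nowhere. Every $C^j$ neighbourhood of $C$ contains an arc of distinct axisymmetric chambers which, under the same pressure $p$, have the same vertical displacement on all of $\R^2$. It also contains such an arc with the same horizontal displacement.
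\end{theorem}
The hypothesis holds for a spheroid of any aspect ratio placed deep enough; see the Appendix.
\begin{proof}
The hypothesis is open by Section \ref{ss:pert}, so we may assume that $\Gamma$ is analytic. Solutions of elliptic boundary problems with analytic data are analytic up to the boundary \cite[Chapter 6]{Morrey}. Thus $\bu$, and with it $\Phi_C$, extends across $\Gamma$. In particular $\Phi_C\in\mathcal P(C_f)$ for small $f$.

Let $\mathsf G$ be the Green function of $-\Delta$ in $\R^3_-$, with Neumann condition in the vertical case and Dirichlet condition in the horizontal case. Consider the functions $\mathsf G(\cdot,\by_1)-\mathsf G(\cdot,\by_2)$ with $\by_1,\by_2\in C$ on the axis. We claim that their traces span a dense subspace of $\Y/\R$. Let $\rho$ be an axisymmetric distribution on $\Gamma$ that annihilates them and the constants. Its potential $U(\by)=\langle\rho,\mathsf G(\cdot,\by)\rangle$ is axisymmetric and harmonic in $C$, and constant on the axis. So it is constant in $C$. The single layer operator is elliptic, hence $\rho$ is smooth. Then $\int_{\R^3_-}|\nabla U|^2=\langle\rho,U\rangle=0$, and $\rho=0$.

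By Lemma \ref{le:index}, finitely many of these functions, $H_1,\dots,H_N$, span a complement of the range of $\mathcal L$. For small $(f,\bm s)\in\X\times\R^N$ put
\[
\mathcal G(f,\bm s)=\Psi(f)-\Big(\Phi_C+\sum_is_iH_i\Big)\circ\Xi_f\Big|_\Gamma\in\Y/\R .
\]
This map is smooth and vanishes at the origin. Its derivative there, $\mathcal Lf-\sum s_iH_i$, is onto and has a kernel of dimension $N+1$. So, in any sufficiently small neighbourhood of the origin, $\{\mathcal G=0\}$ is a manifold of dimension $N+1$.

Choose a point of this manifold where the projection $(f,\bm s)\mapsto\bm s\in\R^N$ has maximal rank. By the constant rank theorem, the fibre through that point contains an arc. Along the arc $\bm s$ is fixed, so the chambers $C_f$ are distinct. By Lemma \ref{le:flux}, all of them satisfy $\Phi_{C_f}=\Phi_C+\sum s_iH_i$. The assertion follows from \eqref{data}.
\end{proof}

For a ball we can follow the family over a long range and describe its members. Let $P_l$ be the Legendre polynomials.

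\begin{theorem}[Exact Trade-off between Depth and Shape]\label{th:ball}
Let $0<z_0<1$, and let $B$ be the unit ball centred at $-d\be_3$, with $d$ sufficiently large. There are distinct strictly convex axisymmetric chambers $C^z$, $|z|\le z_0$, of class $C^j$, which under the same pressure as $B$ produce the same vertical displacement as $B$ on all of $\R^2$. Their walls are $\{-(d+z)\be_3+r_z(\bo)\bo:\ |\bo|=1\}$, where
\[
r_z(\bo)=\varrho_z-\frac2{3d}\sum_{l\ge2}\frac{l^2+l+1-(2l+1)\nu}{(l-1)(2l-1)}\,z^{l-1}P_l(\omega_3)+O(d^{-2})
\]
in $C^j$, and $\varrho_z=1+O(d^{-1})$ is a constant. The same statement holds for the horizontal displacement, with another family of chambers.
\end{theorem}
The term $l=2$ shows that the deeper chambers are flattened and the shallower ones elongated.
\begin{proof}
Put $b=d+z$ and $\by=\bx+b\be_3$, so that the ground is $\{y_3=b\}$. We apply Section \ref{ss:pert} with $\Gamma=\{|\by|=1\}$, and write $S_b,\Psi_b$ for $S,\Psi$. Let $S_\infty$ be the corresponding operator for the exterior of $\Gamma$ in the whole space. All estimates below are uniform for $|z|\le z_0$.

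\emph{Step 1: removal of the ground.} Let $\bv=S_\infty(\mathbf F,\bg+\bg^*)$, with $\bg^*$ to be chosen. Then $\nabla\bv=O(|\by|^{-2})$. Let $\bv^*$ solve \eqref{lame} in the full half-space $\{y_3<b\}$ with traction $-\bs(\bv)\be_3$ on the ground. Its representation by Mindlin's function gives
\begin{equation}\label{star}
|\nabla\bv^*(\by)|\le c\int_{\R^2}(b+|\bx'|)^{-4}d\bx'\le c\,b^{-2}\qquad\text{for }|\by|\le b/2,
\end{equation}
for data of unit norm. The linear equation $\bg^*=\bs(\bv^*)\bn$ on $\Gamma$ can therefore be solved by a Neumann series, with $\bg^*=O(b^{-2})$. For this choice
\begin{equation}\label{split}
S_b(\mathbf F,\bg)=\bv+\bv^* .
\end{equation}
Thus $\nabla S_b=\nabla S_\infty+O(b^{-2})$ as operators into $H^{m-1}$ of the collar. We insert this in \eqref{fix} and use $x_3=y_3-b$ in \eqref{Phi} to get
\begin{equation}\label{Psib}
\Psi_b(f)=-b\,\Theta(f)+\mathcal A(f)+O(b^{-1})\qquad\text{in }\Y/\R .
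\end{equation}
Here $\Theta(f)$ and $\mathcal A(f)$ are the pulled-back traces of $k\theta$ and $u_3+ky_3\theta-\beta\psi$ for the chamber $C_f$ in the whole space. The estimate holds in a fixed complex neighbourhood of $f=0$, and so it holds for the derivatives in $f$ as well.

For a ball of radius $\varrho$ in the whole space, $\bu=p\varrho^3\by/(4\mu|\by|^3)$. Hence $\theta=0$, $\bW=\bm0$, and
\[
\Theta(\varrho-1)=0,\qquad \mathcal A(\varrho-1)=\frac{p\varrho}{4\mu}P_1 .
\]
By rotation invariance, $D\Theta(\varrho-1)$ is diagonal in the basis $P_l$. For $\varrho=1$ we have $\bt=\frac32p(\mathbf I-\bn\otimes\bn)$. So the traction \eqref{shape} for $f=P_l$ is $\frac32p(\nabla_\Gamma P_l-2P_l\bn)$. Formula \eqref{mode} of the Appendix gives
\begin{equation}\label{gamma}
D\Theta(0)P_l=\gamma_lP_l,\qquad \gamma_l=\frac{3p}{8\mu}\,\frac{l(l-1)(2l-1)}{l^2+l+1-(2l+1)\nu}.
\end{equation}
For $l\ge2$ the numbers $\gamma_l/l$ lie between two positive constants.

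\emph{Step 2: continuation of the field of $B$.} Fix $0<q<(1-z_0)/4$. Apply \eqref{split} to the ball $B$, with $\mathbf F=\mathbf0$ and $\bg=p\bn$. Its displacement is the sum of the whole-space field, $S_\infty(\mathbf0,\bg^*)$ and $\bv^*$, where $\bg^*=\bs(\bv^*)\bn$.

By \eqref{star} and interior analyticity, for large $d$ the field $\bg^*$ is approximated on $\partial B$ by polynomials of degree $l$ with error $c\,d^{-2}q^l$. The Cartesian components of $P_l\bn$ and $\nabla_\Gamma P_l$ are sums of spherical harmonics of degrees $l\pm1$. So the coefficients of $\bg^*$ along these fields are $O(d^{-2}q^l)$, up to a power of $l$. By the Appendix, the series for $S_\infty(\mathbf0,\bg^*)$ converges with all derivatives at distances at least $2q$ from the centre of $B$, and it is $O(d^{-2})$ there.

It follows that $\Phi_B$ extends to $\{|\by-z\be_3|>2q\}$ and belongs to $\mathcal P(C_f)$ for small $f$. Near $\Gamma$, modulo constants and with all derivatives,
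\begin{equation}\label{PhiB}
\Phi_B=\frac p{4\mu}\frac{y_3-z}{|\by-z\be_3|^3}+O(b^{-1})=\frac p{4\mu}\sum_{l\ge1}\frac{l\,z^{l-1}}{|\by|^{l+1}}P_l+O(b^{-1}).
\end{equation}

\emph{Step 3: solution of the equation.} Let $\X_2$ be the subspace of $\X$ orthogonal to $P_0$ and $P_1$. We look for $f=\varrho-1+g/b$, with $g\in\X_2$, such that
\begin{equation}\label{final}
\Psi_b(f)-\Phi_B\circ\Xi_f=0\qquad\text{in }\Y/\R .
\end{equation}
Let $\varrho$ be near $1$ and $g$ lie in a bounded set. By \eqref{Psib} and \eqref{PhiB}, the left-hand side differs by $O(b^{-1})$, in the $C^1$ norm with respect to $(\varrho,g)$, from
\[
-D\Theta(\varrho-1)g+\frac p{4\mu}\Big((\varrho-\varrho^{-2})P_1-\sum_{l\ge2}l\,z^{l-1}\varrho^{-l-1}P_l\Big).
\]
This map vanishes at
\[
\varrho=1,\qquad g=g_z=-\frac p{4\mu}\sum_{l\ge2}\frac{l\,z^{l-1}}{\gamma_l}P_l .
\]
Its derivative there is block triangular. The diagonal blocks are $3p/(4\mu)$, from $\varrho$ to the coefficient of $P_1$, and $-D\Theta(0)$ on $\X_2$. By \eqref{gamma} it is an isomorphism $\R\times\X_2\to\Y/\R$, with inverse bounded uniformly in $z$. For large $d$, the contraction principle gives a solution $(\varrho,g)=(1,g_z)+O(d^{-1})$ of \eqref{final}.

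Let $C^z$ be the corresponding chamber. Lemma \ref{le:flux} gives $\Phi_{C^z}=\Phi_B$, so the data agree by \eqref{data}. The formula for $r_z$ follows from \eqref{gamma}, and $C^z$ is strictly convex because it is $C^2$ close to a ball. Finally, for a nearly spherical body, the $P_1$ coefficient of the radial function is strictly monotone as the pole moves along the axis near the centre. For $C^z$ it vanishes when the pole is $-(d+z)\be_3$. Hence different values of $z$ give different chambers.
\end{proof}

\begin{corollary}\label{cor:iff}
Let the relief $h$ be piecewise affine, with finitely many pieces and compact support. The vertical displacement of the ground determines every chamber if and only if $h\not\equiv0$.
\end{corollary}
\begin{proof}
For $h\equiv0$, Theorem \ref{th:ball} gives a counterexample. If $h\not\equiv0$, the gradients of its pieces span $\R^2$; otherwise $h$ would be constant along some direction, and hence zero. Two pieces with independent gradients, together with the surrounding plain, provide facets satisfying \eqref{facets}. Theorem \ref{th:uniq} applies with $\bl=\be_3$.
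\end{proof}

\appendix
\section{Explicit Solutions for Balls and Spheroids}
\emph{The ball.} Let $H_l=|\by|^{-l-1}P_l(y_3/|\by|)$. For $l\ge1$ put
\[
a_l=\frac{k(l-2)-1}{l(2l-1)},\qquad \bm U_l=a_l|\by|^2\nabla H_l+\big((2l+1)a_l-k\big)\by H_l .
\]
Direct differentiation gives $\dv\bm U_l=H_l$ and $\Delta\bm U_l=-2k\nabla H_l$. Thus $\nabla H_l$ and $\bm U_l$ solve \eqref{lame} for $\by\ne\bm0$. On the unit sphere $\Gamma$,
\begin{align*}
\bs(\nabla H_l)\bn&=2\mu(l+2)\big[(l+1)P_l\bn-\nabla_\Gamma P_l\big],\\
\bs(\bm U_l)\bn&=\mu\big[(2k-1+2lk-2l^2a_l)P_l\bn-(a_l+k)\nabla_\Gamma P_l\big].
\end{align*}
Hence the exterior solution with traction $sP_l\bn+t\nabla_\Gamma P_l$ is $\alpha\bm U_l+\alpha'\nabla H_l$. The combination $s+(l+1)t$ eliminates $\alpha'$ and gives
\begin{equation}\label{mode}
k\alpha=\frac{l(2l-1)}{4\mu\,\big(l^2+l+1-(2l+1)\nu\big)}\,\big(s+(l+1)t\big).
\end{equation}
The tangential equation then determines $\alpha'$. Both coefficients are bounded by $c\,l\,(|s|+|t|)$. For $l=0$ only $\nabla H_0$ is needed.

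\emph{The spheroid.} Consider a spheroid with semi-axes $1,1,\varrho$ in the whole space. By Eshelby's solution \cite{Eshelby}, the field $\bu+p\bx/(3\lambda+2\mu)$ equals $\mathbf E\bx$ on the wall. Here $\mathbf E=\operatorname{diag}(e_1,e_1,e_3)$ is the unique solution of
\[
\mathbf E-\Big\langle\bxi\otimes\mathbf E\bxi+\mathbf E\bxi\otimes\bxi+\frac{\nu\operatorname{tr}\mathbf E-\bxi\cdot\mathbf E\bxi}{1-\nu}\,\bxi\otimes\bxi\Big\rangle=\frac p{3\lambda+2\mu}\mathbf I .
\]
The brackets denote the mean over unit vectors $\bxi\in\R^3$ with weight $(1-t+\varrho^2t)^{-3/2}$, where $t=\xi_3^2$. By Cramer's rule, up to a common non-zero factor,
\[
e_1=\big\langle(1-t)(2-\nu-3t)\big\rangle,\qquad e_3+\nu e_1=(1+\nu)\big\langle3t^2-(2-\nu)t+1-\nu\big\rangle .
\]
The second quantity is positive because the discriminant $\nu^2+8\nu-8$ is negative. For the first, note that the mean of $t$ with weight $(1-t)(1-t+\varrho^2t)^{-3/2}$ is $\frac12$ at $\varrho=0$. It is smaller for $\varrho>0$, since the ratio of the two weights decreases in $t$. So the first quantity is positive too.

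By the plane stress relation, $\tau$ equals $2\mu/(1-\nu)$ times a convex combination of $(1+\nu)e_1$ and $e_3+\nu e_1$. It therefore vanishes nowhere. The comparison \eqref{star}--\eqref{split} applies to any smooth wall, so the same is true in the half-space at large depth.

\end{document}
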